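\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}[1]{\langle #1\rangle}

\begin{document}

\title[Relations of Degree 7 of the $3\times 3$ Trace Algebra]
{The Relations of Minimal Degree of the $3\times 3$ Trace Algebra
from One Commutator Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_{3d}$ be the algebra of conjugation invariants of $d\geq 3$ matrices
of size $3\times 3$ in characteristic 0. With the help of a computer,
Benanti and Drensky proved that the first relations between the
Abeasis--Pittaluga generators of $C_{3d}$ occur in degree 7, and found all
relations of this degree. We give a short proof of their theorem, including
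the explicit relations, in which every calculation is done by hand.
The relations follow from one identity for a double commutator, and a count
of multilinear invariants shows that there are no others.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout the paper $K$ is a field of characteristic 0 and
$X_1,\ldots,X_d$ are generic $3\times 3$ matrices over $K$. The traces of
the monomials in these matrices generate the trace algebra $C_{3d}$.
By the theory of Razmyslov \cite{R} and Procesi \cite{P}, all relations
between such traces come from the Cayley--Hamilton theorem. To obtain
relations between a \emph{minimal} set of generators, one still has to
eliminate the superfluous traces, and this is the difficult step.

Abeasis and Pittaluga \cite{AP} described a minimal generating set of
$C_{3d}$ as a module of the general linear group $GL_d$. For $d=2$ it is
subject to a single relation, of degree 12, see \cite{ADS}. For $d\geq 3$,
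Benanti and Drensky \cite[Theorem 3.1]{BD} showed that there are no relations
of degree $\leq 6$ and that those of degree 7 form the $GL_d$-module
\[
W(4,1^3)\oplus W(3,2^2)\oplus W(3,2,1^2)\oplus W(2^3,1)
\oplus W(2^2,1^3)\oplus W(2,1^5).
\]
They also gave the six highest weight vectors. Their proof uses the Hilbert
series of $C_{33}$, decomposes the products of generators into irreducible
modules, constructs 22 highest weight vectors of degree 7, and evaluates
their linear combinations on generic matrices with Maple. Later Hoge
\cite{H} obtained a full presentation of $C_{33}$, again by computer.
In the language of invariant tensors of $SU(3)$, the existence of relations
in degrees above 6 was already noticed by Dittner \cite{Di}, and
Rajaraman \cite{Ra} tabulated the multiplicities of the invariants up to
degree 7 with the program LiE.

Our aim is to prove the theorem of Benanti and Drensky directly.
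Let $s_3$ be the standard polynomial of degree 3. Four instances of the
Cayley--Hamilton identity express
\[
\text{\rm tr}\bigl(s_3(x_1,x_2,x_3)\,[y,[a,b]]\bigr),
\]
for traceless arguments, through products of shorter traces. Hence every
equality $\sum[a_i,b_i]=0$ produces a relation in which the long trace is
already eliminated. All six relations are derived in this way from
$[x,x^2]=0$ and the Jacobi identity. Their completeness reduces to the
equality of multilinear dimensions
\[
812-702=20+21+35+14+14+6.
\]
Apart from the list of generators, which is needed to state the theorem,
we use only the Cayley--Hamilton theorem and classical representation theory.
The supplementary result of \cite{BD} on degree 8 for $d=3$ is not
considered here.

To handle standard polynomials we use a matrix with anticommuting entries.
This device is due to Rosset \cite{Ro}. It was developed for trace
identities by Bre\v{s}ar, Procesi and \v{S}penko \cite{BPS} and by
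Itoh \cite{I}, whose anticommutative Cayley--Hamilton theorem immediately
implies the relation of type $(2,1^5)$. Our count is a multilinear version
of the comparison of Hilbert series made in \cite{BD} for $d=3$.

\section{Preliminaries}

We write $\tr{a}$ for the trace of $a$, $e$ for the identity matrix,
$[a,b]=ab-ba$, $a\circ b=ab+ba$, and
\[
s_k(a_1,\ldots,a_k)=\sum_{\sigma\in S_k}\text{\rm sign}(\sigma)
a_{\sigma(1)}\cdots a_{\sigma(k)}.
\]
If $C_0$ is generated by the traces of the monomials in the traceless
matrices $x_i=X_i-\frac13\tr{X_i}e$, then
\begin{equation}\label{traceless}
C_{3d}=K[\tr{X_1},\ldots,\tr{X_d}]\otimes C_0,
\end{equation}
so it is enough to study the relations of $C_0$.

The group $GL_d$ acts by linear substitutions of $x_1,\ldots,x_d$.
Let $W(\lambda)=W_d(\lambda)$ be its irreducible polynomial module indexed
by the partition $\lambda$, with $W_d(\lambda)=0$ if $\lambda$ has more than
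$d$ parts. We use two standard facts, see \cite{FH}. A nonzero element of
multidegree $\lambda$ which is fixed by all substitutions $x_j\to x_j+x_i$,
$i<j$, is a highest weight vector and generates a copy of $W(\lambda)$.
If $\lambda\vdash k\leq d$, then the component of $W(\lambda)$ which is
multilinear in $x_1,\ldots,x_k$ has dimension $f_\lambda$, the number of
standard $\lambda$-tableaux, given by the hook formula.

\begin{proposition}[Abeasis and Pittaluga \cite{AP}]\label{generators}
The algebra $C_0$ is minimally generated by the $GL_d$-module
\begin{align*}
G={}&W(2)\oplus W(3)\oplus W(1^3)\oplus W(2^2)\oplus W(2,1^2)\\
&\oplus W(3,1^2)\oplus W(2^2,1)\oplus W(1^5)\oplus W(3^2)\oplus W(3,1^3).
\end{align*}
The summand whose diagram has columns of lengths $k_1,\ldots,k_p$ is
generated by $\tr{s_{k_1}(x_1,\ldots,x_{k_1})\cdots s_{k_p}(x_1,\ldots,x_{k_p})}$.
\end{proposition}

The component of $C_{3d}$ which is multilinear in $X_1,\ldots,X_k$ is
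identified with the image of $KS_k$ in $\text{\rm End}((K^3)^{\otimes k})$,
see \cite{P, R}. By Schur--Weyl duality its dimension is
\begin{equation}\label{SchurWeyl}
m_k=\sum_{\lambda\vdash k,\ \lambda_4=0}f_\lambda^2.
\end{equation}

Now we adjoin Grassmann variables $\theta_1,\ldots,\theta_d$ to the scalars
and put
\[
\xi=\sum_{i=1}^d\theta_ix_i,\quad\text{so that}\quad
\xi^k=\sum_{i_1<\cdots<i_k}\theta_{i_1}\cdots\theta_{i_k}
s_k(x_{i_1},\ldots,x_{i_k}).
\]
A matrix is even or odd if all its entries are. Odd scalars anticommute with
each other and with $\xi$. We have $\tr{ab}=\tr{ba}$ if $a$ or $b$ is even,
and $\tr{ab}=-\tr{ba}$ if both are odd. In particular, for even $a,b$ and
odd $k$,
\begin{equation}\label{signs}
\tr{\xi}=\tr{\xi^{k+1}}=0,\qquad
\tr{\xi^ka\xi}=-\tr{\xi^{k+1}a},\qquad
\tr{\xi a\xi b}=-\tr{\xi b\xi a}.
\end{equation}
We denote by $\{f\}_k$ the coefficient of $\theta_1\cdots\theta_k$ in $f$.

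We shall need two simple operations. First, suppose that a trace identity
holds for all even traceless $z$. Replace $z$ by $z+tx_i$, take the
coefficient of $t$, multiply from the left by $\theta_i$, and sum over $i$.
The result is again an identity. We denote this operation by $D_z$.
It replaces each occurrence of $z$ in turn by $\xi$, with the sign $(-1)^m$,
where $m$ is the number of letters $\xi$ to the left of that occurrence.

Second, let $\partial_i$ be the odd derivation $\partial/\partial\theta_i$.
For odd $m$ we have $\partial_i\tr{\xi^m}=m\tr{\xi^{m-1}x_i}$. Since
$\partial_i(\tr{\xi^m}f)$ does not contain $\theta_i$, we obtain
\begin{equation}\label{parts}
m\{\tr{\xi^{m-1}x_i}f\}_k=\{\tr{\xi^m}\,\partial_if\}_k,
\qquad m\text{ odd},\quad i\leq k.
\end{equation}

For even matrices $y,a,b$ we define
\[
y'=\xi^2\circ y-\xi y\xi=\sum_{i<j}\theta_i\theta_js_3(y,x_i,x_j),
\]
\begin{align*}
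A_y(a,b)&=3\tr{ya}\tr{\xi^3b}+2\tr{\xi(y\circ a)}\tr{\xi^2b}
+\tr{y'a}\tr{\xi b}+\tr{\xi a\xi b}\tr{\xi y},\\
B(a,b)&=\tr{\xi^3a}\tr{\xi b},
\end{align*}
and put $A_y^-(a,b)=A_y(a,b)-A_y(b,a)$, $B^-(a,b)=B(a,b)-B(b,a)$.
The next lemma is the source of all relations.

\begin{lemma}\label{key}
For even traceless $3\times 3$ matrices $y,a,b$,
\[
A_y^-(a,b)=2\tr{\xi^3[y,[a,b]]},\qquad 3B^-(a,b)=-2\tr{\xi^4[a,b]}.
\]
Hence, if $a_i,b_i$ are even and traceless and $\sum[a_i,b_i]=0$, then
\[
\sum A_y^-(a_i,b_i)=0,\qquad \sum B^-(a_i,b_i)=0.
\]
\end{lemma}

\begin{proof}
Let $P(a,b,c)$ be the sum of the six products of $a,b,c$ in all orders.
For traceless $a,b$ the linearized Cayley--Hamilton theorem reads
\begin{equation}\label{CH}
P(a,b,c)=\tr{c}\,a\circ b+\tr{bc}a+\tr{ac}b+\tr{ab}c
+\bigl(\tr{(a\circ b)c}-\tr{ab}\tr{c}\bigr)e.
\end{equation}
By linearity it remains true if one argument is odd and the other two are even.

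Let $x$ be even and traceless. With $T(a)=\xi a\xi^2+\xi^2a\xi$, the
definition of $P$ gives
\begin{gather*}
P(x,\xi,\xi x\xi)=x\circ T(x)+2\xi x\xi x\xi,\qquad
\xi P(x,x,\xi)\xi=2T(x^2)+2\xi x\xi x\xi,\\
P(\xi,\xi^2,a)=T(a)+2\xi^3\circ a.
\end{gather*}
Therefore
\[
2[x,[x,\xi^3]]=P(x,\xi,\xi x\xi)-\xi P(x,x,\xi)\xi
+2P(\xi,\xi^2,x^2)-x\circ P(\xi,\xi^2,x).
\]
Writing $\equiv$ for equality modulo scalar matrices, we have by (\ref{CH})
\begin{align*}
P(x,\xi,\xi x\xi)&\equiv\tr{\xi^3x}x-\tr{\xi^2x}\,\xi\circ x+\tr{\xi x}\xi x\xi,\\
\xi P(x,x,\xi)\xi&=\tr{x^2}\xi^3-2\tr{\xi x^2}\xi^2-2\tr{\xi x}\xi x\xi,\\
P(\xi,\xi^2,x^2)&\equiv2\tr{x^2}\xi^3+\tr{\xi x^2}\xi^2+\tr{\xi^2x^2}\xi+\tr{\xi^3}x^2,\\
x\circ P(\xi,\xi^2,x)&=4\tr{\xi^3x}x+\tr{\xi^2x}\,\xi\circ x
+\tr{\xi x}\,\xi^2\circ x+2\tr{\xi^3}x^2.
\end{align*}
Thus
\begin{align*}
2[x,[x,\xi^3]]\equiv{}&3\tr{x^2}\xi^3-3\tr{\xi^3x}x
+4\tr{\xi x^2}\xi^2-2\tr{\xi^2x}\,\xi\circ x\\
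&+2\tr{\xi^2x^2}\xi-\tr{\xi x}\,\xi^2\circ x+3\tr{\xi x}\xi x\xi.
\end{align*}
Put $x=y+a$, keep the part which is bilinear in $y,a$, multiply by $b$, and
take the trace. Up to terms symmetric in $a,b$, we find that
$2\tr{\xi^3([y,[a,b]]+[a,[y,b]])}$ equals
\begin{gather*}
6\tr{ya}\tr{\xi^3b}-3\tr{yb}\tr{\xi^3a}
+4\tr{\xi(y\circ a)}\tr{\xi^2b}-2\tr{\xi(y\circ b)}\tr{\xi^2a}\\
{}+2\tr{\xi^2(y\circ a)}\tr{\xi b}-\tr{\xi^2(y\circ b)}\tr{\xi a}
+3\tr{\xi y\xi b}\tr{\xi a}+3\tr{\xi a\xi b}\tr{\xi y}.
\end{gather*}
Interchange $a,b$ and subtract. By the Jacobi identity the result is
$6\tr{\xi^3[y,[a,b]]}=3A_y^-(a,b)$, which is the first formula.

The second formula is obtained from the first by applying $D_y$. Indeed,
$D_yy'=3\xi^3$, and by (\ref{signs}) the four summands of $A_y(a,b)$ are sent
to $-3B(b,a)$, $0$, $3B(a,b)$, $0$. Hence $D_yA_y^-=6B^-$, while
$D_y\tr{\xi^3[y,c]}=-2\tr{\xi^4c}$ for $c=[a,b]$.
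\end{proof}

\section{The symmetric algebra in low degrees}

Let $S=K[G]$ be the symmetric algebra of $G$, graded by the degree in the
$x_i$, and let $J$ be the kernel of the natural map of $S$ onto $C_0$.
The relations of degree $k$ are the elements of the homogeneous component
$J^{(k)}$.

Discarding the multihomogeneous components which involve $x_d$ turns $S$,
$C_0$, $J$ and $W_d(\lambda)$ into the corresponding objects for $d-1$
matrices. Hence in all proofs we may and shall assume that $d\geq 7$.

\begin{proposition}\label{count}
We have $J^{(k)}=0$ for $k\leq 6$. If
$J^{(7)}\cong\bigoplus n_\lambda W(\lambda)$, then
$\sum n_\lambda f_\lambda=110$.
\end{proposition}

\begin{proof}
We compare the dimensions of the components multilinear in $k$ variables:
\[
\begin{array}{c|cccccccc}
k&0&1&2&3&4&5&6&7\\ \hline
C_{3d}&1&1&2&6&23&103&513&2761\\
C_0&1&0&1&2&8&32&145&702\\
G&0&0&1&2&5&12&15&0\\
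S&1&0&1&2&8&32&145&812
\end{array}
\]
The row of $C_{3d}$ is (\ref{SchurWeyl}). For example,
\[
m_7=1^2+6^2+14^2+14^2+15^2+35^2+21^2+21^2=2761.
\]
By (\ref{traceless}), the entries $m_k^0$ of the next row satisfy
$m_k=\sum_j\binom{k}{j}m_j^0$, so they are the iterated differences at 0 of
the sequence $m_k$. By Proposition \ref{generators}, the nonzero entries for
$G$ are $1$, $1+1$, $2+3$, $6+5+1$, $5+10$. A multilinear monomial of $S$ is
a partition of the set of variables into blocks, with a choice of a
multilinear basis element of $G$ for each block. For $k=4,5,6,7$ this gives
\begin{gather*}
5+3=8,\qquad 12+10\cdot 2=32,\qquad 15+15\cdot 5+10\cdot 2^2+15=145,\\
21\cdot 12+35\cdot 5\cdot 2+105\cdot 2=812,
\end{gather*}
the block sizes in the last sum being $5+2$, $4+3$ and $3+2+2$.

So the multilinear component of $J^{(k)}$ has dimension 0 for $k\leq 6$ and
110 for $k=7$. Every summand $W(\lambda)$ of $J^{(k)}$ contributes
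$f_\lambda>0$ to this dimension.
\end{proof}

In particular, $S\to C_0$ is an isomorphism of $GL_d$-modules in degrees
$\leq 6$. We use it to regard each trace of degree $\leq 6$ as an element of
$S$. Products of such traces may then be formed in $S$. We put
\[
s=s_3(x_1,x_2,x_3),\quad c_1=[x_2,x_3],\quad c_2=[x_3,x_1],\quad c_3=[x_1,x_2].
\]
In sums involving the $c_i$ the indices run from 1 to 3.

\begin{proposition}\label{hwv}
Let $x=x_1$, $y=x_2$. The elements
\begin{align*}
u_1={}&\{3B^-(x^2,x)-\tr{x^2}B(e,x)\}_4,\\
u_2={}&2\sum_i\tr{sc_i}\tr{xx_i}-\tr{sx}\tr{s}+2\sum_{i,j}\tr{c_ic_j}\tr{xx_ix_j},\\
u_3={}&\{12B(x^2,y)-6B(x\circ y,x)+6B(y,x^2)-3B(x,x\circ y)\\
&\quad+2B(e,[x,[x,y]])-8\tr{x^2}B(e,y)+8\tr{xy}B(e,x)\}_4,\\
u_4={}&\sum_i\{B^-(c_i,x_i)\}_4,\\
u_5={}&\{\tr{\xi^3x}\tr{\xi^2y}-\tr{\xi^3y}\tr{\xi^2x}\}_5,\\
u_6={}&\{B^-(\xi^2,x)\}_6
\end{align*}
are nonzero highest weight vectors of $S$, of weights, respectively,
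\[
(4,1^3),\quad(3,2^2),\quad(3,2,1^2),\quad(2^3,1),\quad(2^2,1^3),\quad(2,1^5).
\]
\end{proposition}

\begin{proof}
The multidegrees are as stated. Each coefficient $\{\ \}_k$ is alternating in
the letters $x_1,\ldots,x_k$ which come from $\xi$. Both $s$ and
$\sum c_i\otimes x_i$ are alternating in $x_1,x_2,x_3$. The expressions for
$u_3$ and $u_5$ are linear in $y$ and vanish when $y$ is replaced by $x$.
Hence all six elements are fixed by the substitutions $x_j\to x_j+x_i$, $i<j$.

To see that they are nonzero, choose a multihomogeneous basis of $G$
containing $v=\tr{sx}\in W(2,1^2)$ and $\tr{c_2c_3}\in W(2^2)$.
Since $G$ has no elements of degree 1, a trace of degree $\leq 5$ can depend
on the variable $v$ of $S$ only if its multidegree is $(2,1,1)$. The only
such traces in our formulas are $v$ and $\tr{c_2c_3}=\tr{x_3[x,[x,y]]}$.
Therefore the derivatives $\partial u_1/\partial v,\ldots,\partial u_6/\partial v$ are
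\begin{gather*}
-3\tr{x_4x^2},\qquad-\tr{s},\qquad-3\tr{x_4(x\circ y)},\\
-\tr{x_4c_1},\qquad\tr{[x_4,x_5]y},\qquad-\tr{s_3(x_4,x_5,x_6)},
\end{gather*}
and none of them is zero.
\end{proof}

\section{Main results}

\begin{theorem}[Benanti and Drensky]\label{main}
For every $d\geq 3$ the generators $G$ of $C_0$ satisfy no relations of
degree $\leq 6$, and
\begin{align*}
J^{(7)}={}&W_d(4,1^3)\oplus W_d(3,2^2)\oplus W_d(3,2,1^2)\\
&\oplus W_d(2^3,1)\oplus W_d(2^2,1^3)\oplus W_d(2,1^5).
\end{align*}
The highest weight vectors of these summands are $u_1,\ldots,u_6$.
(A summand with more than $d$ rows is omitted, together with its vector.)
\end{theorem}

\begin{proof}
The numbers $f_\lambda$ of the six partitions are $20,21,35,14,14,6$, with
sum 110. By Propositions \ref{count} and \ref{hwv} it remains only to show
that $u_1,\ldots,u_6$ vanish in $C_0$.

\smallskip
\noindent\emph{The elements $u_1,u_4,u_6$.}
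We apply Lemma \ref{key} for $B^-$ to the equalities
\[
[x^2-\tfrac13\tr{x^2}e,\,x]=0,\qquad\sum[c_i,x_i]=0.
\]
Since $B(x,e)=0$, the first one gives, for every even traceless $x$,
\begin{equation}\label{first}
3B^-(x^2,x)-\tr{x^2}B(e,x)=0.
\end{equation}
So $u_1=0$. The second one gives $u_4=0$. The lemma also gives
$3B^-(\xi^2,x)=-2\tr{\xi^4[\xi^2,x]}=0$, so $u_6=0$.

\smallskip
\noindent\emph{The element $u_5$.}
Let $x=x_1$, $y=x_2$. By the Jacobi identity and Lemma \ref{key},
\[
B^-([x,y],z)+B^-([y,z],x)-B^-([x,z],y)=0.
\]
For odd $k$, (\ref{signs}) gives $D_z\tr{\xi^kz}=0$ and
$D_z\tr{\xi^k[y,z]}=2\tr{\xi^{k+1}y}$. Applying $\frac12D_z$, we obtain
\[
\tr{\xi^4y}\tr{\xi x}+\tr{\xi^3x}\tr{\xi^2y}
=\tr{\xi^4x}\tr{\xi y}+\tr{\xi^3y}\tr{\xi^2x}.
\]
By (\ref{parts}), the first summands on the two sides have the same
coefficient of $\theta_1\cdots\theta_5$, namely
$\frac15\{\tr{\xi^5}\}_5\tr{xy}$. Hence $u_5=0$.

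\smallskip
\noindent\emph{The element $u_2$.}
Let $x=x_1$ and write $u_2=2p_1-p_2+2p_3$, where
\[
p_1=\sum_i\tr{sc_i}\tr{xx_i},\qquad p_2=\tr{sx}\tr{s},\qquad
p_3=\sum_{i,j}\tr{c_ic_j}\tr{xx_ix_j}.
\]
By Lemma \ref{key}, $\sum\{A_x^-(x_i,c_i)\}_3=0$. To expand this sum, set
$\theta_j=0$ for $j>3$ and put $\eta_1=\theta_2\theta_3$,
$\eta_2=\theta_3\theta_1$, $\eta_3=\theta_1\theta_2$. Then
\[
\xi^2=\sum\eta_ic_i,\quad x_i'=\eta_is,\quad
\sum x_ic_i=\sum c_ix_i=s,\quad\tr{x_ic_j}=\tfrac13\delta_{ij}\tr{s}.
\]
Also, $\xi x_i\xi=\xi^2\circ x_i-\eta_is$ implies
$\sum\tr{\xi x_i\xi c_i}=2\tr{\xi^2s}-\tr{\xi^2s}=\tr{\xi^2s}$.
Hence the four summands in the definition of $A_x$ contribute, respectively,
\[
3p_1-p_2,\qquad 4p_3-\tfrac43p_2,\qquad\tfrac13p_2-p_1,\qquad 2p_1.
\]
The total is $2u_2$, so $u_2=0$.

\smallskip
\noindent\emph{The element $u_3$.}
For the moment let $x,y$ be any even traceless matrices. By Lemma \ref{key},
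$A_y^-(x,x^2-\frac13\tr{x^2}e)=0$. This means that
\begin{equation}\label{second}
A_y^-(x,x^2)+\tr{x^2}h=0,
\end{equation}
where
\[
h=-\tfrac13A_y^-(x,e)
=2\tr{\xi^2x}\tr{\xi y}+\tr{\xi^2y}\tr{\xi x}-\tr{xy}\tr{\xi^3}.
\]
We apply $D_x$ to (\ref{second}). By (\ref{signs}), it annihilates
$\tr{\xi(x\circ y)}$, and also $\tr{\xi^kx}$ and $\tr{\xi^kx^2}$ for odd $k$.
Using $y'\circ\xi=\xi^3\circ y$, we find further that
\begin{gather*}
D_x\tr{y'x}=\tr{\xi^3y},\qquad D_x\tr{y'x^2}=\tr{\xi^3(x\circ y)},\\
D_x\tr{\xi(x^2\circ y)}=-\tr{\xi^2[x,y]},\qquad
D_x\tr{\xi x\xi x^2}=2\tr{\xi^2x\xi x}-\tr{\xi^3x^2}.
\end{gather*}
In the last formula we substitute
\[
2\tr{\xi^2x\xi x}=-4\tr{\xi^3x^2}+\tr{x^2}\tr{\xi^3}+2\tr{\xi^2x}\tr{\xi x},
\]
which is (\ref{CH}) applied to $\tr{\xi^2P(x,x,\xi)}$. The summands of
(\ref{second}) and their images under $D_x$ are therefore as follows:
\[
\renewcommand{\arraystretch}{1.25}
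\begin{array}{r|l}
3\tr{xy}\tr{\xi^3x^2}&-3B(x^2,y)\\
-3\tr{x^2y}\tr{\xi^3x}&3B(x,x\circ y)\\
2\tr{\xi(x\circ y)}\tr{\xi^2x^2}&4B(x,x\circ y)\\
-2\tr{\xi(x^2\circ y)}\tr{\xi^2x}&-2B(e,x^2\circ y)+2\tr{\xi^2x}\tr{\xi^2[x,y]}\\
\tr{y'x}\tr{\xi x^2}&B(y,x^2)\\
-\tr{y'x^2}\tr{\xi x}&-B(x\circ y,x)\\
2\tr{\xi x\xi x^2}\tr{\xi y}&-10B(x^2,y)+2\tr{x^2}B(e,y)+4\tr{\xi^2x}\tr{\xi x}\tr{\xi y}\\
\tr{x^2}h&3\tr{x^2}B(e,y)+2\tr{xy}B(e,x)+4\tr{\xi^2x}\tr{\xi x}\tr{\xi y}
\end{array}
\]
Adding up the right column, we obtain
\begin{equation}\label{third}
L+B\bigl(e,\,5\tr{x^2}y+2\tr{xy}x-2x^2\circ y\bigr)+\tr{\xi^2x}f=0,
\end{equation}
where
\begin{align*}
L&=-13B(x^2,y)-B(x\circ y,x)+B(y,x^2)+7B(x,x\circ y),\\
f&=2\tr{\xi^2[x,y]}+8\tr{\xi x}\tr{\xi y}.
\end{align*}
Now let $x=x_1$, $y=x_2$ and $g=[x,[x,y]]$. By (\ref{CH}) and (\ref{parts}),
\begin{gather*}
3x^2\circ y=g+P(x,x,y)\equiv g+\tr{x^2}y+2\tr{xy}x,\\
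3\{\tr{\xi^2x}f\}_4=\{\tr{\xi^3}\,\partial_1f\}_4
=\bigl\{B\bigl(e,\,-2g+8\tr{x^2}y-8\tr{xy}x\bigr)\bigr\}_4.
\end{gather*}
Since $B(e,e)=0$, equation (\ref{third}) multiplied by 3 yields
\[
\bigl\{3L+B\bigl(e,\,21\tr{x^2}y-6\tr{xy}x-4g\bigr)\bigr\}_4=0.
\]
Inside the braces we add five times the linearization of (\ref{first}),
\[
3B^-(x^2,y)+3B^-(x\circ y,x)-B\bigl(e,\,\tr{x^2}y+2\tr{xy}x\bigr)=0.
\]
The result is $-2u_3=0$, which completes the proof.
\end{proof}

\begin{corollary}\label{dimension}
The relations of degree $7$ of $C_{3d}$ form a vector space of dimension
\[
\frac{1}{21}\binom{d+1}{4}(11d^3-20d^2+6d-72).
\]
\end{corollary}

\begin{proof}
By (\ref{traceless}) and the absence of relations of lower degree, this space
is $J^{(7)}$. Sum the formula
$\dim W_d(\lambda)=\frac{f_\lambda}{7!}\prod_{(i,j)\in\lambda}(d+j-i)$
over the six partitions.
\end{proof}

For $d=4$ the dimension is $20+36+20+4=80$. The polynomial printed in
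Corollary 3.2 of the arXiv version of \cite{BD} gives 64 and should be
replaced by the one above. This does not affect the theorem.

\begin{remark}
In \cite{BD} the relations are written in terms of vectors $w_i$, listed for
each $\lambda$ in Proposition 2.4 of that paper. We record the translation.
It is obtained by expanding the coefficients $\{\ \}_k$ and using
$\tr{\xi^4}=\tr{\xi^3(\xi\circ a)}=0$, $\tr{a'}=3\tr{\xi^2a}$ and
$\tr{a'\xi}=\tr{\xi^3a}$. As before, $x=x_1$ and $y=x_2$.

\noindent For $\lambda=(4,1^3)$:
\begin{gather*}
w_1=-5\{B(x^2,x)\}_4,\quad w_2=-4\{B(x,x^2)\}_4,\quad w_3=-\tr{x^2}\{B(e,x)\}_4,\\
12w_1-15w_2-20w_3=-20u_1.
\end{gather*}
For $\lambda=(3,2^2)$:
\[
w_1=p_1,\quad w_2=p_2,\quad w_3=p_3,\qquad 2w_1-w_2+2w_3=u_2.
\]
For $\lambda=(3,2,1^2)$:
\begin{gather*}
w_1=\{10B(x^2,y)-5B(x\circ y,x)\}_4,\qquad w_3=-\{B(e,[x,[x,y]])\}_4,\\
w_4=\{2B(y,x^2)-B(x,x\circ y)\}_4,\qquad w_6=\{\tr{x^2}B(e,y)-\tr{xy}B(e,x)\}_4,\\
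-6w_1+10w_3-15w_4+40w_6=-5u_3.
\end{gather*}
For $\lambda=(2^3,1)$:
\[
w_1=-\sum\{B(c_i,x_i)\}_4,\quad w_2=12\sum\{B(x_i,c_i)\}_4,\qquad 12w_1+w_2=-12u_4.
\]
For $\lambda=(2^2,1^3)$:
\[
w_2=-48u_5.
\]
For $\lambda=(2,1^5)$:
\[
w_1=120\{B(\xi^2,x)\}_6,\quad w_2=48\{B(x,\xi^2)\}_6,\qquad 2w_1-5w_2=240u_6.
\]
Thus $u_1=\cdots=u_6=0$ are exactly the six relations of
\cite[Theorem 3.1]{BD}.
\end{remark}

\end{document}
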